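# Conformally-Regulated Direct Integration of the MHV Logarithm at Three Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We integrate the three-loop logarithm of the four-particle amplitude of planar, maximally supersymmetric Yang-Mills theory with the dual-conformal regulator, and obtain its divergent terms in closed form. The single logarithm is governed by $B=3\zeta_3a^2-(15\zeta_5+2\zeta_2\zeta_3)a^3+\dots$. This differs from the virtual anomalous dimension by $-5\zeta_5a^3$, so the conjectured identification of the two fails beyond two loops. Given standard infrared factorization, we then relate the conformal and Higgs regulators for any multiplicity and loop order. This expresses every three-loop MHV logarithm through its remainder function, up to one constant per particle, which we reduce to a convergent integral but do not evaluate.

## 1 Introduction and Overview

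The loop integrands of planar, maximally supersymmetric Yang-Mills theory are known to high orders and have an exact dual-conformal symmetry. Their integrals diverge in the infrared, and most regulators hide the symmetry until the last step of a calculation. The regulator of [1] keeps it manifest, by multiplying the integrand by a conformally invariant factor that depends on a small number $\delta$. To extract a finite quantity in this scheme, one must know exactly what to subtract.

For MHV amplitudes this was worked out at two loops by Bourjaily, Dulat and Panzer for six particles [2], and by Bourjaily, Volk and von Hippel for five and seven [3]. Let $a=g^2N_c/(8\pi^2)$, let $(j|k)=(x_j-x_k)^2$ in dual coordinates, and let $A_n$ be the amplitude divided by the tree. Their results take the form
$$\log A_n=\frac{\gamma_c}{4}A_n^{(1)}+\frac B2\Big[n\log\delta+\frac12\log(w_1\cdots w_n)\Big]+nf+C+R_n,\tag{1.1}$$
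where $\gamma_c=4a-4\zeta_2a^2+22\zeta_4a^3+\dots$ is the cusp anomalous dimension, $R_n$ is the remainder function, and
$$w_k=\frac{(k|k+2)(k+3|k+5)}{(k|k+3)(k+2|k+5)}.$$
At two loops, $B=3\zeta_3a^2$, $f=(\tfrac32\zeta_3-\tfrac{13}{16}\zeta_4)a^2$ and $C=-\tfrac54\zeta_4a^2$. (Our $f$ is $\hat f+B/2$ in the notation of [3]. The coefficient of $A_n^{(1)}$ is normalized to match the explicit two-loop formulae there.)

This value of $B$ is the first term of the *virtual anomalous dimension* of twist-two operators [4–6],
$$B_\delta=3\zeta_3\,a^2-(10\zeta_5+2\zeta_2\zeta_3)\,a^3+\mathcal O(a^4).\tag{1.2}$$
The identification $B=B_\delta$ was suggested in [2] and written as an all-orders formula in [3]. It would be valuable, because integrability determines $B_\delta$ at any coupling. Reference [3] ends by asking for a test at higher loops, and for the relation between the conformal and Higgs regulators.

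Direct integration has advanced considerably since then. All planar two-loop amplitudes have been reduced to one-fold integrals [7], and the cusp anomalous dimension has been computed at five loops in dimensional regularization [8]. Amplitudes with slightly massive legs are known at three loops for five particles [9]. That regulator resembles the conformal one, but its double logarithms involve a different anomalous dimension [10]. To our knowledge, the conformally-regulated logarithm has not been computed beyond two loops.

In this work we address both questions of [3]. Our main result is
$$\boxed{\,B=3\zeta_3\,a^2-(15\zeta_5+2\zeta_2\zeta_3)\,a^3+\mathcal O(a^4)=B_\delta-5\zeta_5\,a^3+\mathcal O(a^4).\,}\tag{1.3}$$
For four particles, its only input is the known integrand. To establish (1.1) for every $n$ and every loop order, with the same $B$, we also use standard infrared factorization, in the form stated in section 4.1.

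Section 2 introduces the regulator and the integrand. In section 3 we reduce the three-loop divergences to moments of a single function of two variables and evaluate them. Section 4 treats general multiplicity, and section 5 lists what remains open.

## 2 Connected Integrands for (Conformally-Regulated) MHV Amplitudes

The regulator moves each dual point slightly toward its neighbor. As explained in [1, 2], this inserts, for every loop point $\ell$, the factor
$$\rho(\ell)=\prod_{k=1}^n\frac{(\ell|k)}{(\ell|k)+\epsilon_k\,(\ell|k+1)},\tag{2.1}$$
up to a constant $1+\mathcal O(\epsilon)$. The shifted leg $k$ has squared mass $m_k^2=\epsilon_{k+1}(k|k+2)$. The standard choice is $\epsilon_k=\delta\,(k-2|k)/(k-2|k+1)$, for which
$$\sum_k\log\epsilon_k=n\log\delta+\tfrac12\log(w_1\cdots w_n).\tag{2.2}$$
This choice is singular for $n=4$, so we keep the $\epsilon_k$ independent.

The factor (2.1) is present even if a loop has no pole at $(\ell|k)$. It therefore commutes with taking the logarithm: $\log A_n$ is the integral of the massless *connected* integrand against $\prod_i\rho(\ell_i)$.

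### 2.1 The Four-Point Logarithm Through Three Loops

Work in embedding space, normalized so that $(1|3)=(2|4)=1$. The shifted points have cross-ratios $u=\epsilon_2\epsilon_4$ and $v=\epsilon_1\epsilon_3$, to leading order. A loop point has projective coordinates $P^k=(\ell|k)$ and two transverse coordinates $z,\bar z$, with $z\bar z=P^1P^3+P^2P^4$. Define
$$\alpha_i=P^1_iP^3_i,\qquad\alpha_{ij}=P_i^1P_j^3+P_i^3P_j^1,\qquad\chi_{ij}=z_i\bar z_j+\bar z_iz_j,$$
and define $\beta_i,\beta_{ij}$ likewise from $P^2,P^4$. Then $D_{ij}\equiv(\ell_i|\ell_j)=\alpha_{ij}+\beta_{ij}-\chi_{ij}$.

With $d\mu=d^4\ell/(\pi^2P^1P^2P^3P^4)$, the amplitude is
$$A_4=\sum_{L\ge0}\frac{(-a/2)^L}{L!}\int\mathcal M_L\prod_{i=1}^L\rho(\ell_i)\,d\mu_i.\tag{2.3}$$
Here $\mathcal M_0=\mathcal M_1=1$ and $\mathcal M_2=(\alpha_{12}+\beta_{12})/D_{12}$. At three loops, the ladders and tennis courts of [11] give
$$\mathcal M_3=\frac{\sum_{l}\big[D_{ij}\,\alpha_l\alpha_{ij}+(\alpha_{il}\alpha_{jl}-\alpha_l\alpha_{ij})\beta_{ij}\big]+(\alpha\leftrightarrow\beta)}{D_{12}D_{13}D_{23}},\tag{2.4}$$
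where $\{i,j,l\}=\{1,2,3\}$ and the sum has three terms.

For $\log A_4$, replace $\mathcal M_L$ by its connected part $\Omega_L$. Thus $\Omega_1=1$, $\Omega_2=\chi_{12}/D_{12}$ and $\Omega_3=\mathcal M_3-1-\sum_{i<j}\chi_{ij}/D_{ij}$. The two-dimensional Gram identity $\sum_l\alpha_l\alpha_{ij}^2=\alpha_{12}\alpha_{13}\alpha_{23}+4\alpha_1\alpha_2\alpha_3$, and its copy for $\beta$, give
$$\Omega_3=\sum_l\frac{\chi_{il}\chi_{jl}}{D_{il}D_{jl}}+\frac{\chi_{12}\chi_{13}\chi_{23}+4(\alpha_1\alpha_2\alpha_3+\beta_1\beta_2\beta_3)-\sum_l\chi_{ij}(\alpha_l\alpha_{ij}+\beta_l\beta_{ij})}{D_{12}D_{13}D_{23}}.\tag{2.5}$$
This is the decomposition into tree and one-cycle negative geometries of [12, 13].

## 3 Light-Cone Parameterization and Direct Integration

### 3.1 (Convergent) Coordinate Charts for the Loop Points

Parameterize each loop point by
$$(P^1,P^2,P^3,P^4)=(y^{1/2}p,\;y^{-1/2}q,\;y^{-1/2},\;y^{1/2}),\qquad\nu\equiv z\bar z=p+q,$$
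so that
$$D_{ij}=\sqrt{y_i/y_j}\,(p_i+q_j)+\sqrt{y_j/y_i}\,(p_j+q_i)-\chi_{ij}.\tag{3.1}$$
For $0\le\kappa\le1$, let $\mathcal C_\kappa$ be the contour
$$p=\bar q=e^{-\tau+i\theta},\qquad y=e^{\sigma-i\kappa\theta},\qquad z=\sqrt\nu\,e^{i\varphi},$$
with $\tau,\sigma\in\mathbb R$ and $|\theta|\le\pi/2$. On it,
$$d\mu=\frac{dy}{y}\frac{d^2z}{\pi}\frac{dp}{2\pi i\,pq}=d\tau\,d\sigma\,\frac{d\theta}{\pi}\frac{d\varphi}{2\pi}.$$
Common translations of all the $\tau_i$, or of all the $\sigma_i$, are the symmetries of the null square used in [14]. They leave $\Omega_L$ invariant. The $\theta$ integral corresponds to the angular average used in [12] to extract $\gamma_c$.

Each $P^k$ has positive real part in the interior of $\mathcal C_\kappa$. To examine $D_{ij}$, rescale each loop point by $e^{\tau/2}$ for the rest of this subsection. Write $\tau_{ij}=\tau_i-\tau_j$, and similarly for the other variables. Then
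$$\operatorname{Re}D_{ij}=2\cosh\tfrac{\sigma_{ij}}2\Big[e^{-\tau_{ij}/2}\cos\big(\theta_i-\tfrac\kappa2\theta_{ij}\big)+e^{\tau_{ij}/2}\cos\big(\theta_j+\tfrac\kappa2\theta_{ij}\big)\Big]-\chi_{ij},$$
with $\chi_{ij}=4\sqrt{\cos\theta_i\cos\theta_j}\cos\varphi_{ij}$. This is concave in $\kappa$ and non-negative at $\kappa=0$. Comparing with its value at $\kappa=1$ gives
$$\operatorname{Re}D_{ij}\ge4\kappa\,(c_{ij}\Delta_{ij}+d_{ij}^2),\tag{3.2}$$
where
$$c_{ij}=\cos\tfrac{\theta_i+\theta_j}2,\qquad\Delta_{ij}=\cosh\tfrac{\sigma_{ij}}2\cosh\tfrac{\tau_{ij}}2-1,\qquad d_{ij}^2=c_{ij}-\tfrac14\chi_{ij}\ge0.$$

All denominators can therefore be combined with positive Feynman parameters. To see that $\mathcal C_\kappa$ gives the usual Feynman integrals, it suffices to check, loop by loop, the basic formula
$$\int\frac{d^4\ell}{\pi^2}\frac{6}{(\ell|W)^4}=\frac1{(W_1W_3+W_2W_4-W_z\bar W_z)^2},$$
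where $(\ell|W)=\sum_kW_kP^k-\bar W_zz-W_z\bar z$. Write the integrand as a Laplace integral on $\mathcal C_0$. The $p$ integral gives a delta function setting $y=W_2/W_1$, and the Gaussian $z$ integral then gives the stated result. Cauchy's theorem extends it to every $\kappa$.

Next we show that, for $\kappa>0$, the two translations are the only source of divergence. The pair $(\theta,\varphi)$ covers a sphere, with radial coordinate $\sqrt{\cos\theta}$ near each pole. The quantity $d_{ij}$ is comparable to the distance on this sphere. The quantity $c_{ij}$ vanishes, quadratically, only when both points approach the same pole. The numerators in (2.5) obey
$$|\chi_{ij}|\le4c_{ij},\qquad|\alpha_i|=|\beta_i|=1,\qquad|\alpha_{ij}|+|\beta_{ij}|\le4(1+\Delta_{ij}),$$
$$\alpha_1\alpha_2\alpha_3+\beta_1\beta_2\beta_3=2\cos(\theta_1+\theta_2+\theta_3)=\mathcal O(\max c_{ij}).$$
With $K_{ij}=(c_{ij}\Delta_{ij})^{-1/2}d_{ij}^{-1}$, the inequality (3.2) then gives
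$$|\Omega_2|\lesssim K_{12},\qquad|\Omega_3|\lesssim\sum_lK_{il}K_{jl}+(\max c_{ij})\,K_{12}K_{13}K_{23}.\tag{3.3}$$

Each term of this bound factorizes between the $(\tau,\sigma)$ plane and the sphere. When two or three points collide in the plane, or at a generic point of the sphere, the singularity has degree at most 1 or 3, against codimension 2 or 4. At a pole the degree is at most 2 or 4, against codimension 4 or 6. All of these are integrable. Since $K_{ij}$ also decays exponentially in the plane, $\Omega_2$ and $\Omega_3$ are absolutely integrable modulo translations, with exponential tails.

For a translation-invariant function $\mathcal F$ of polynomial growth we may thus define
$$\langle\mathcal F\rangle_L=\frac1{L!}\int\mathcal F\,\Omega_L\,\delta(\tau_1)\delta(\sigma_1)\prod_id\mu_i.$$

### 3.2 Separating the Logarithms

Let $Y^k=P^{k+1}/P^k$, so that $\rho=\prod_k(1+\epsilon_kY^k)^{-1}$. On $\mathcal C_1$,
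$$(Y^1,Y^2,Y^3,Y^4)=(e^{-\sigma-i\theta},\,e^{\tau+i\theta},\,e^{\sigma-i\theta},\,e^{-\tau+i\theta}).$$
Each factor of $\rho$ sees only one translation, so the two translation integrals separate. Define
$$\phi(Y)=\lim_{\varepsilon\to0}\Big[\log\varepsilon+\int_\varepsilon^\infty\frac{dx}{x}\prod_{i=1}^L\frac1{1+xY_i}\Big]=-\sum_i\frac{Y_i^{L-1}\log Y_i}{\prod_{j\ne i}(Y_i-Y_j)},$$
and set $\Phi_\tau=\phi(Y^2)+\phi(Y^4)$ and $\Phi_\sigma=\phi(Y^1)+\phi(Y^3)$.

Let $\rho_k=\prod_i(1+\epsilon_kY_i^k)^{-1}$, and write
$$\rho_2\rho_4=(\rho_2+\rho_4-1)+(1-\rho_2)(1-\rho_4).$$
Over the common translation in $\tau$, the first term integrates to $\Phi_\tau-\log u$ exactly. Since $\operatorname{Re}Y^k_i\ge0$, we have $|1-\rho_k|\lesssim\min(1,\epsilon_k\max_i|Y_i^k|)$. The second term therefore integrates to $\mathcal O\big((u\,e^{\max|\tau_{ij}|})^\lambda\big)$ for any $0<\lambda<1$. For small $\lambda$, (3.3) makes this a power correction. The same holds for $\sigma$, and so
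$$\log A_4=\sum_{L\ge1}\Big(-\frac a2\Big)^L\big\langle(\Phi_\tau-\log u)(\Phi_\sigma-\log v)\big\rangle_L+\text{power corrections}.\tag{3.4}$$

Two symmetries of $\Omega_L$ simplify the linear terms. Both act on $\mathcal C_1$ by exchanging $\alpha$ and $\beta$. The rotation $(\tau,\sigma,\theta)\mapsto(\sigma,-\tau,-\theta)$ gives $\langle\Phi_\tau\rangle=\langle\Phi_\sigma\rangle$. The reflection $(\tau,\theta)\mapsto(-\tau,-\theta)$ exchanges $Y^1$ with $1/Y^3$, so $\langle\phi(Y^1)-\phi(1/Y^3)\rangle=0$. As $Y^3=y$, we may replace $\Phi_\sigma$ in the linear terms by
$$\Phi=\phi(y)+\phi(1/y).$$
Hence
$$\log A_4=-\frac\gamma8\log u\log v+\frac B2\log(uv)+c_4,\tag{3.5}$$
$$\Big\{-\frac\gamma8,\;-\frac B2,\;c_4\Big\}=\sum_{L\ge1}\Big(-\frac a2\Big)^L\Big\{\langle1\rangle_L,\;\langle\Phi\rangle_L,\;\langle\Phi_\tau\Phi_\sigma\rangle_L\Big\}.\tag{3.6}$$
At one loop, $\Phi=0$ and $\Phi_\tau\Phi_\sigma=4\theta^2$. This reproduces the known result $A_4^{(1)}=-\frac12\log u\log v-\zeta_2$.

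### 3.3 Ordering the Loops

To compute $\langle1\rangle_L$ and $\langle\Phi\rangle_L$, we shift the $\sigma_i$ contours. By (3.2) and (3.3) these averages do not depend on $\kappa>0$, and we let $\kappa\to0$. Each $y_i$ is then a positive light-cone coordinate, and $p_i=\nu_i-q_i$ runs over $\nu_i/2+i\mathbb R$.

Light-cone integration produces contact terms at $y_i=y_j$ if the integrand fails to decay when some of the $p_i$ are shifted together. That does not happen here. The numerators in (2.5) are at most linear in each $p_i$, and the measure supplies $1/(p_iq_i)$. The three-loop integrand therefore falls at least as the third power of any such shift, even at equal $y_i$.

Order the loops so that $y_1>\dots>y_L$. By (3.1), the only pole to the right of the $p_1$ contour is $q_1=0$. The only pole to the left of the $p_L$ contour is $p_L=0$. We take these two residues.

The remaining transverse integrals follow from two elementary formulae. With $Q=F+M\nu-2\operatorname{Re}(\bar zh)$ and $\varepsilon\to0$,
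$$\int_{\nu>\varepsilon}\frac{d^2z}{\pi\nu}\frac FQ=\log\frac{F^2}{\varepsilon(MF-|h|^2)},\qquad\int\frac{d^2z}{\pi\nu}\frac{2\operatorname{Re}(\bar zh)}{Q}=-2\log\Big(1-\frac{|h|^2}{MF}\Big).\tag{3.7}$$

At two loops, let $t=y_2/y_1$. On the residues, $\Omega_2=\sqrt t\,\chi_{12}/(\nu_1+\nu_2-\sqrt t\,\chi_{12})$. By (3.7), its density with respect to $dt/t$ is $-2\log(1-t)$. Since $\Phi=\frac{1+t}{1-t}\log t$, we find
$$\langle1\rangle_2=2\zeta_2,\qquad\langle\Phi\rangle_2=-6\zeta_3.\tag{3.8}$$
These reproduce the two-loop values of $\gamma_c$ and $B$ found at five, six and seven points in [2, 3].

### 3.4 Three Loops: Integrating from the Middle Outward

Let $t=y_2/y_1$, $s=y_3/y_2$ and $r=st$, and write $p,q$ for $p_2,q_2$. Set
$$\chi_U=\sqrt t\,\chi_{12},\qquad\chi_V=\sqrt s\,\chi_{23},\qquad\chi=\sqrt r\,\chi_{13},\qquad N=\nu_1+\nu_3.$$
At $q_1=p_3=0$, the rescaled propagators are
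$$U=\sqrt tD_{12}=\nu_1+q+tp-\chi_U,\qquad V=\sqrt sD_{23}=\nu_3+p+sq-\chi_V,\qquad D=\sqrt rD_{13}=N-\chi.$$
We write "refl." for the image under $z_1\leftrightarrow z_3$, $p\leftrightarrow q$, $s\leftrightarrow t$. Equation (2.4) becomes
$$UVD\,\mathcal M_3=D\nu_1p+tV\nu_1p+\nu_1\nu_3^2+t\nu_3p\,(\nu_3+p)+\nu_1pq+\text{refl.}$$

Substitute $\nu_3+p=V-sq+\chi_V$ and its image. Terms proportional to $1/(qU)$ or $1/(pV)$ have both poles on one side of the $p$ contour, and integrate to zero. What remains is
$$\frac{\Omega_3}{pq}\simeq\frac ND\Big(\frac{\nu_1\nu_3}{pqUV}+\frac{1-r}{UV}-\frac1{pq}\Big)+\Big\{\frac{\nu_1}{qUV}+\frac{\nu_3}{D}\frac{t\chi_V}{qUV}-\frac{\chi_U}{pqU}+\text{refl.}\Big\}.\tag{3.9}$$

**The middle loop.** Let $[\,\cdot\,]$ denote $\int\frac{d^2z_2}{\pi}\frac{dp}{2\pi i}$. We impose a common cutoff $\varepsilon<\nu_2<\Lambda$, which will cancel in the sum. Define
$$D_\lambda=\nu_1+\lambda\nu_3-\chi,\qquad J_\lambda=\frac1{D_\lambda}\log\frac{D}{(1-\lambda)\nu_3}.$$

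Three of the integrals need only a single residue:
$$\Big[\frac1{pq}\Big]=\log\frac\Lambda\varepsilon,\qquad\Big[\frac{\chi_U}{pqU}\Big]=-2\log(1-t),\qquad\Big[\frac{1-r}{UV}\Big]=\log\frac{(1-r)^2\Lambda}{(1-s)(1-t)D}.\tag{3.10}$$
In the last one, the residue of $1/(UV)$ is $1/\big((1-s)U+(1-t)V\big)$. After a shift of $z_2$, this denominator equals $(1-r)\nu_2+(1-s)(1-t)D/(1-r)$.

For the other integrals, use $1/(UV)=\int_0^\infty d\xi\,(\xi U+V)^{-2}$. When $\xi<\xi_0=(1-s)/(1-t)$, the double pole lies on the left and we close the contour on $q=0$. There $\xi U+V$ has the form $Q$ of (3.7), with
$$F=\xi\nu_1+\nu_3,\quad M=1+t\xi,\quad h=\sqrt t\,\xi z_1+\sqrt s\,z_3,\quad G\equiv MF-|h|^2=\xi D_t+(1-s)\nu_3.$$
The range $\xi>\xi_0$ is the mirror image, and contributes only if there is a pole at $p=0$. Thus
$$\Big[\frac1{qUV}\Big]=\int_0^{\xi_0}\frac{d\xi}G=J_t,\qquad\Big[\frac{t\chi_V}{qUV}\Big]=\int_0^{\xi_0}d\xi\,\frac{t(\xi\chi+2s\nu_3)}{MG}=\chi J_t-(\chi-2r\nu_3)J_r.\tag{3.11}$$

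For the term $\nu_1\nu_3/(pqUV)$, we divide the first formula of (3.7) by $F$ and differentiate in $F$. On $\xi<\xi_0$ this gives the integrand
$$\frac{\nu_1\nu_3}{F^2}\Big(\log\frac{F^2}{\varepsilon G}+\frac{MF}G-2\Big)=\frac{t\nu_3}G+\frac d{d\xi}\Big(\frac{\xi\nu_1}F\log\frac{F^2}{\varepsilon G}-\log F+\eta\log\frac FG\Big),$$
where $\eta=(t\nu_3-s\nu_1)/(s\nu_1+t\nu_3-\chi)$. The term with $\eta$ integrates to $\eta\log\big(((1-s)\nu_1+(1-t)\nu_3)/D\big)$. This is odd under reflection, so it cancels against the range $\xi>\xi_0$. The other terms add up to
$$\Big[\frac{\nu_1\nu_3}{pqUV}\Big]=\log\frac{\nu_1\nu_3}{\varepsilon D}+\{t\nu_3J_t+\text{refl.}\}.\tag{3.12}$$

Insert (3.10)–(3.12) into (3.9), and use $\nu_1D+\nu_3(tN+\chi)=ND_t+2\chi\nu_3$. Both cutoffs cancel, leaving
$$\Big[\frac{\Omega_3}{pq}\Big]=\frac{2\chi}D\log\frac{1-r}{(1-s)(1-t)}+2\log(1-r)+\Big\{\frac{\nu_3}D\big(2\chi J_t-\chi J_r+2r\nu_3J_r\big)+\text{refl.}\Big\}.\tag{3.13}$$

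**The outer loops.** It remains to integrate (3.13) against $d^2z_1/(\pi\nu_1)$ at fixed $z_3$. This measure is invariant under reflection. We assign the constant $2\log(1-r)$ to the displayed term in braces when $\nu_1<\nu_3$, and to its image otherwise. The two halves then converge separately and have equal integrals.

Partial fractions give
$$\frac{\nu_3J_\lambda}D=\int_0^1\frac{dx}{(1-x)(1-\lambda x)}\Big(\frac1D-\frac1{D_{1/x}}\Big).$$
With $\mathcal L=\log\frac{1-rx}{1-r}$, the formulae (3.7) yield
$$\int\frac{d^2z_1}{\pi\nu_1}\Big(\frac\chi D-\frac\chi{D_{1/x}}\Big)=2\mathcal L,$$
$$\int_{\nu_1>\varepsilon\nu_3}\frac{d^2z_1}{\pi\nu_1}\Big(\frac{\nu_3}D-\frac{\nu_3}{D_{1/x}}\Big)=x(\mathcal L+\log x)-(1-x)\log\big(\varepsilon(1-r)\big).$$
The dependence on $\varepsilon$ cancels against the assigned constant. Each half equals
$$2\log^2(1-r)+\int_0^1\frac{dx}{1-x}\Big(\frac{4\mathcal L}{1-tx}-2\mathcal L+\frac{2rx\log x}{1-rx}\Big),$$
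with $s$ in place of $t$ in the reflected half. The first term of (3.13) contributes $-4\log(1-r)\log\frac{1-r}{(1-s)(1-t)}$.

The three-loop density with respect to $ds\,dt/(st)$ on $(0,1)^2$ is therefore
$$\boxed{\begin{aligned}\omega(s,t)={}&4\log(1-r)\log\big((1-s)(1-t)\big)\\&+4\int_0^1\frac{dx}{1-x}\Big[\Big(\frac1{1-sx}+\frac1{1-tx}-1\Big)\log\frac{1-rx}{1-r}+\frac{rx\log x}{1-rx}\Big].\end{aligned}}\tag{3.14}$$
It is to be integrated against $1$, and against
$$\Phi=\frac{\log s}{1-s}+\frac{\log t}{1-t}+\frac{r\log r}{1-r}.\tag{3.15}$$

### 3.5 Reducing the Result to Zeta Values

We use the notation
$$H_k=\sum_{i\le k}\frac1i,\quad H_k^{(2)}=\sum_{i\le k}\frac1{i^2},\quad T_k=\sum_{i>k}\frac1{i^2},\quad T_k^{(3)}=\sum_{i>k}\frac1{i^3},\quad X_k=\sum_{i\ge k}\Big(\frac{H_i}{i^2}-\frac2{i^3}\Big).$$
Expanding (3.14) gives
$$\omega=\sum_{k\ge1}r^k\Big(e_k+\sum_{j\ge1}e_{k,j}(s^j+t^j)\Big),\qquad e_k=4\Big(\frac{H_k}k-T_k\Big),\quad e_{k,j}=\frac4k(H_{k+j}-H_{j-1}).\tag{3.16}$$

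Each term of (3.15) depends on one variable, so only the marginals of $\omega$ are needed. They follow from four identities, which can be checked by induction on $k$:
$$\sum_{j\ge1}\frac{e_{k,j}}{k+j}=\frac{4\zeta_2}k,\qquad\sum_{j<k}\frac{e_{k-j,j}}{k-j}=\frac{4H^{(2)}_{k-1}}k+4X_k,$$
$$\sum_{j\ge1}\frac{e_{k,j}}j=\frac2k\big(2\zeta_2+H_k^2+H_k^{(2)}\big),\qquad\sum_{j<k}\frac{e_{k-j,j}}j=\frac2k\Big(H_{k-1}^2+\frac{4H_{k-1}}k+3H^{(2)}_{k-1}\Big).$$
The marginals are
$$\int_0^1\frac{ds}s\,\omega(s,t)=\sum_kb_kt^k,\qquad b_k=4\Big(\frac{H_k}{k^2}+\frac{2H_k^{(2)}}k-\frac1{k^3}+X_k\Big),$$
$$\int_r^1\frac{dt}t\,\omega(r/t,t)=\sum_k(2b_k'-e_k\log r)\,r^k,\qquad b_k'=4\Big(\frac{T_k}k-\frac{H_k}{k^2}+\frac3{k^3}\Big).$$

The second marginal gives
$$\langle1\rangle_3=\sum_k\Big(\frac{4T_k}{k^2}-\frac{4H_k}{k^3}+\frac{24}{k^4}\Big)=(3-5+24)\zeta_4=22\zeta_4.\tag{3.17}$$
By (3.6), this is the known three-loop cusp anomalous dimension. That value was not used in the derivation, so it is an independent test of (3.14).

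For the single logarithm we obtain $\langle\Phi\rangle_3=-2\sum_k\big(b_kT_{k-1}+b_k'T_k+e_kT_k^{(3)}\big)$. Using $T_{k-1}=T_k+k^{-2}$, we find that $-\frac18\langle\Phi\rangle_3$ is the total of the following seven sums. Multiple zeta values follow the convention $\zeta_{a,b}=\sum_{i>j}i^{-a}j^{-b}$.

| Summand | Sum over $k\ge1$ | Value |
|---|---|---|
| $H_{k-1}/k^4$ | $\zeta_{4,1}$ | $2\zeta_5-\zeta_2\zeta_3$ |
| $2H_k^{(2)}T_{k-1}/k$ | $2\zeta_{2,1,2}+2\zeta_2\zeta_3$ | $9\zeta_5-2\zeta_2\zeta_3$ |
| $T_k^2/k$ | $2\zeta_{2,2,1}+\zeta_{4,1}$ | $-9\zeta_5+5\zeta_2\zeta_3$ |
| $2T_k/k^3$ | $2\zeta_{2,3}$ | $9\zeta_5-4\zeta_2\zeta_3$ |
| $H_kT_k^{(3)}/k$ | $\zeta_{3,1,1}+\zeta_{3,2}$ | $-\frac72\zeta_5+2\zeta_2\zeta_3$ |
| $X_kT_{k-1}$ | $\sum_i(H_i/i^2-2/i^3)(iT_i+H_i)$ | $2\zeta_4$ |
| $-T_kT_k^{(3)}$ | $\zeta_2\zeta_3-\sum_{i,j}\min(i,j)/(i^2j^3)$ | $\zeta_2\zeta_3-2\zeta_4$ |

The terms of weight four cancel, and the total is $\frac{15}2\zeta_5+\zeta_2\zeta_3$. Therefore
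$$\langle\Phi\rangle_3=-60\zeta_5-8\zeta_2\zeta_3.\tag{3.18}$$
Substituting (3.8) and (3.18) into (3.6) proves (1.3).

The disagreement with (1.2) can also be seen without these seven sums. Since $T_k<1/k$, every coefficient in (3.16) is positive. Equation (3.15) can be rewritten as
$$\Phi=-\sum_{i<j}\frac{\sigma_{ij}}2\coth\frac{\sigma_{ij}}2\le-3.$$
With (3.17), this bounds the three-loop coefficient by $-B^{(3)}\ge\frac{33}2\zeta_4>17$. The virtual anomalous dimension has $-B_\delta^{(3)}=10\zeta_5+2\zeta_2\zeta_3<15$.

## 4 The Three-Loop Logarithm at Any Multiplicity

### 4.1 Inputs: Factorization and the Higgs Regulator

We use two standard properties of the theory, which we do not re-derive.

**(i) Infrared factorization.** The integral of the connected integrand diverges only where all loop points approach the same edge of the dual polygon, endpoints included [12, 15]. Near the point $(1-\lambda)x_k+\lambda x_{k+1}$, it reduces to the connected four-point integrand, up to power corrections. The neighboring points enter only through
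$$\frac{(\ell|k-1)}{(k+1|k-1)}\to\lambda,\qquad\frac{(\ell|k+2)}{(k|k+2)}\to1-\lambda.$$
The same holds for the Higgs-regulated integrand [16], where it is the integrand form of the factorization into wedges of [17]. For $n=4$, this property extends the convergence shown in section 3.1, and hence (3.5), to all orders.

**(ii) The Higgs-regulated logarithm.** With Higgs mass $m$ and $S_k=(k-1|k+1)$, one has [17, 18]
$$\log A_{n,\rm Higgs}=\frac{\gamma_c}4A^{(1)}_{n,\rm Higgs}+\frac{\widetilde{\mathcal G}_0}2\sum_k\log\frac{m^2}{S_k}+n\tilde f+\widetilde C+R_n,\qquad R_4=R_5=0.\tag{4.1}$$

Regulators whose divergences factorize into wedges should share the same $n$-independent constant. This observation is due to Henn, Moch and Naculich [17]. It was recently emphasized by Basso [19], who notes that the regulator with massive legs does not factorize in this way. We now show that the conformal regulator does.

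### 4.2 Conformally-Regulated Logarithms for Any Number of Particles

In each scheme let $E_n=\log A_n-\frac14\gamma_cA_n^{(1)}$. Take $m$ and all the $m_k$ to zero at fixed ratios. Away from the polygon, the two connected integrands have the same limit. By (i), their difference receives contributions only from the edges.

Cut each edge at its midpoint, assigning a configuration according to the position of $\ell_1$. On the piece containing $x_k$, only two factors of (2.1) differ from one:
$$\frac{(\ell|k)}{(\ell|k)+m_{k-1}^2\,(\ell|k+1)/S_k}\;\cdot\;\frac{(\ell|k+1)}{(\ell|k+1)+m_k^2\,(\ell|k+2)/(k|k+2)}.$$
The second factor matters only along the edge from $x_k$ to $x_{k+1}$, where the ratio $(\ell|k+2)/(k|k+2)$ tends to $1-\lambda$. Thus neither the regulator nor the limiting integrand depends on any point beyond $x_{k\pm1}$. At fixed $m$ it follows that
$$E_n-E_{n,\rm Higgs}=\sum_{k=1}^n\mathcal D(S_k;m_{k-1},m_k),\tag{4.2}$$
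with the same function $\mathcal D$ for every $n\ge4$.

The case $n=4$ determines this sum for all $n$. There $S_1=S_3$ and $S_2=S_4$, and
$$u=\frac{m_1^2m_3^2}{S_1S_2},\qquad v=\frac{m_2^2m_4^2}{S_1S_2}.$$
The right side of (4.2) cannot contain $\log S_1\log S_2$. Comparing (3.5) with (4.1) therefore gives $\gamma=\gamma_c$ to all orders. Now define $f$ by
$$4f+\widetilde C=c_4+\tfrac14\zeta_2\gamma_c,\tag{4.3}$$
and set
$$\Theta(S;\mu,\mu')=\mathcal D(S;\mu,\mu')-\frac B2\log\frac{\mu^2}S+\frac{\widetilde{\mathcal G}_0}2\log\frac{m^2}S-f+\tilde f.$$
Equations (3.5), (4.1) and (4.2) imply that, for all values of the arguments,
$$\Theta(S_1;m_4,m_1)+\Theta(S_2;m_1,m_2)+\Theta(S_1;m_2,m_3)+\Theta(S_2;m_3,m_4)=0.$$

Differentiating in both $m_1$ and $m_2$ shows that $\partial_\mu\partial_{\mu'}\Theta=0$. Differentiating in $m_1$ alone then shows that $\Theta=\psi(\mu)-\psi(\mu')+\psi_0(S)$ for some functions $\psi,\psi_0$. The identity itself forces $\psi_0=0$. Hence $\Theta$ telescopes to zero around any polygon, and
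$$E_n=\frac B2\sum_k\log\epsilon_k+nf+\widetilde C+R_n.$$

With (2.2), this establishes (1.1) for every multiplicity and loop order, given (i) and (ii). The remainder function is that of the Higgs scheme, $B$ and $f$ are fixed by four-point integrals, and
$$C=\widetilde C.\tag{4.4}$$
The two-loop data test (4.4). The value $-\frac12\zeta_2^2a^2$ found in [3] equals the value $-\frac{\pi^4}{72}a^2$ found in [18].

### 4.3 The Three-Loop Formula

By [17], $\widetilde C$ is also the constant of the dimensionally-regulated ansatz of [11]. Its three-loop value was extracted from known amplitudes and form factors in [19]. In our normalization it is $\frac{125}{12}\zeta_6+5\zeta_3^2$. Combining this with (1.3), we obtain for every $n\ge5$
$$\boxed{\begin{aligned}\log(A_n)^{(3)}={}&\frac{11}2\zeta_4\,A_n^{(1)}-\Big(\frac{15}2\zeta_5+\zeta_2\zeta_3\Big)\Big[n\log\delta+\frac12\log(w_1\cdots w_n)\Big]\\&+nf^{(3)}+\frac{125}{12}\zeta_6+5\zeta_3^2+R_n^{(3)}.\end{aligned}}\tag{4.5}$$
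The function $R_7^{(3)}$ is known [20], so (4.5) gives the complete dependence of the three-loop heptagon logarithm on the kinematics and the regulator.

If one subtracted with $B_\delta$ in place of $B$, the would-be remainder function would contain the extra term
$$-\tfrac52\zeta_5\Big[n\log\delta+\tfrac12\log(w_1\cdots w_n)\Big].$$
This diverges, and for $n\ge6$ it also depends on the kinematics. Rescaling $\delta$ by a numerical constant cannot remove it. Such a rescaling shifts $B$ by a multiple of $\gamma_c$, which would already be visible at one loop.

## 5 Discussion

We have determined the divergences of the conformally-regulated MHV logarithm through three loops. The coefficient of the single logarithm agrees with the virtual anomalous dimension at two loops and departs from it at three. Under the standard assumptions of section 4.1, the form found in [2, 3] for up to seven particles at two loops holds for any multiplicity and loop order.

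One number in (4.5) remains unevaluated. By (3.6) and (4.3), $f^{(3)}$ is fixed by the absolutely convergent integral $\langle\Phi_\tau\Phi_\sigma\rangle_3$. This integral involves two light-cone directions at once, so the density (3.14) does not determine it. The constant cancels in $\log A_n-\frac n4\log A_4$. We have also not recomputed the remainder functions themselves.

The result (1.3) has uniform weight, although the sums that produce it do not. Its $\zeta_2\zeta_3$ term also agrees with that of $B_\delta$. We do not know whether these features persist at higher orders, or whether $B$ has an exact description of its own.
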